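\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
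\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The center of modular shifted Yangians]{The center of modular shifted Yangians of arbitrary type and shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be $\gl_n$ or the Lie algebra of a simple simply connected group, over a field whose characteristic $p$ exceeds the edge multiplicities of the Dynkin diagram. For every coweight $\lambda$, dominant or not, we prove a PBW theorem for the shifted Yangian $Y(\lambda)$ and give free generators of its center, which is generated by a Harish-Chandra center and a $p$-center. For $\gl_n$ we also obtain parabolic generators, for all shifts and all primes. In type $C$ we deduce a centrality conjecture of Chang, Hu and Hu.
\end{abstract}

\maketitle

\section{Introduction}

The Yangian of a simple Lie algebra $\fg$ is a filtered deformation of the enveloping algebra of the current algebra $\fg[t]$. Altering one relation in Drinfeld's presentation \cite{D88} leads to the {\em shifted Yangians}. Brundan and Kleshchev \cite{BK06} introduced them for $\gl_n$, as subalgebras $Y_n(\sigma)$ of the Yangian $Y_n$, in order to present finite $W$-algebras. They were defined for a dominant coweight of any $\fg$ in \cite{KWWY}, and for an arbitrary coweight in \cite[Appendix B]{BFN}. The algebras $Y_n(\sigma)$ correspond to the dominant coweights in type $A$.

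In characteristic $p>0$, Brundan and Topley \cite{BT18} proved that the center of $Y_n(\sigma)$ is generated by its {\em Harish-Chandra center} and a large {\em $p$-center}. They also studied the Yangian of $\fsl_n$. Chang and Hu \cite{CH24} described the center of $Y_n(\sigma)$, for $p>2$, in terms of the parabolic generators of \cite{BK05}. Their main theorem lists free generators for the center, for the two subalgebras, and for their intersection.

Outside type $A$, Chang and Hu \cite{CH25} determined the center of the unshifted Yangians of types $B$ and $D$. For classical types and $p>3$, Chang, Hu and Hu \cite{CHH1,CHH2} obtained PBW bases and divided power forms in the Drinfeld presentation. In \cite{CHH1} they showed that the $p$-th powers of their root vectors are central in types $A$, $B$, $D$, and conjectured the same in type $C$. All these results on the center rest on an RTT presentation. We know of no earlier description of the center in the symplectic or exceptional types, or for a non-dominant shift in any type.

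In this article we extend the main theorem of \cite{CH24} to {\em all finite types and all coweights}. Every prime is allowed for $\gl_n$ and in types $A$, $D$, $E$. We need $p\geq3$ in types $B$, $C$, $F_4$ and $p\geq5$ in type $G_2$. At the remaining primes the simple root vectors do not generate the nilradical of a Borel subalgebra, and we do not treat them.

Here is a summary of the results. We define $Y(\lambda)$ as the reduction modulo $p$ of the ring generated by the Drinfeld generators in characteristic zero. It has a PBW basis (Theorem \ref{thm:PBW}). It is presented by Drinfeld's relations when $p\geq5$, and when $p=3$ in simply laced types (Theorem \ref{thm:presentation}). For $\gl_n$ and dominant $\lambda$ it is $Y_n(\sigma)$, for every $p$. The main result, Theorem \ref{thm:main}, states that $Z(Y(\lambda))$ is a polynomial algebra generated by $Z_\HC$ and $Z_p$, that $Y(\lambda)$ is free over it, and it gives free generators of $Z_\HC$, $Z_p$, $Z(Y(\lambda))$ and $Z_\HC\cap Z_p$. The $p$-center is generated by the coefficients of the series $H_i(u)H_i(u-1)\cdots H_i(u-p+1)$, by the elements
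\[
P^+_{\beta,r}=\frac{(\ad x^+_{i_m,0})^p}{p!}\cdots\frac{(\ad x^+_{i_2,0})^p}{p!}\big((x^+_{i_1,r})^p\big),
\qquad \beta=\alpha_{i_1}+\dots+\alpha_{i_m},
\]
and by their negative counterparts. The Harish-Chandra center is nontrivial for $\gl_n$, for $A_{n-1}$ with $p\mid n$, for $D_n$ and $E_7$ with $p=2$, and for $E_6$ with $p=3$. In all other cases the center equals the $p$-center. Two consequences are the type $C$ conjecture of \cite{CHH1} (Corollary \ref{cor:typeC}) and the parabolic description of \cite{CH24} for all shifts and all primes (Theorem \ref{thm:parabolic}).

We follow the strategy of \cite{BT18}, which is to lift the center of an associated graded algebra. Three steps need different arguments. In place of an RTT presentation, we prove the PBW theorem by letting the Weyl group act on an integral form, in the manner of Serre's theorem \cite{Se}. A non-dominant $Y(\lambda)$ is not given as a subalgebra of the Yangian, so we degenerate it to the current algebra of a {\em contraction} of $\fg$ that does not depend on $\lambda$. Finally, we reach the non-simple roots by divided adjoint powers, a device modeled on the quantum coadjoint action of De Concini and Kac \cite{DK}.

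Section \ref{sec:current} contains the facts we need about current algebras. In Section \ref{sec:yangians} we define $Y(\lambda)$ and establish its basis and presentation. Section \ref{sec:centers} constructs the central elements and proves the main theorem and its consequences.

\emph{In what follows $\kk$ is an algebraically closed field of characteristic $p>0$, $R:=\ZZ_{(p)}$, and the Cartan matrix satisfies $|a_{ij}|<p$ for all $i\neq j$.}

\section{The current algebra and its contraction}\label{sec:current}

\subsection{Root data}\label{ss:roots}
Let $(a_{ij})_{i,j\in\tilde I}$ be an indecomposable Cartan matrix of finite type, with simple roots $\alpha_i$ and $(\alpha_i,\alpha_j)=\kappa_ia_{ij}$ for coprime positive integers $\kappa_i$. Let $\tilde\fg_R$ be the corresponding simply connected Chevalley Lie algebra over $R$. We consider two choices of a subset $I\subseteq\tilde I$:
\begin{itemize}
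\item[(S)] $I=\tilde I$;
\item[(GL)] $\tilde I=\{0,\dots,n-1\}$ is of type $A_n$ and $I=\{1,\dots,n-1\}$, where $n\geq2$.
\end{itemize}
Let $\fg_R=\fn^-_R\oplus\fh_R\oplus\fn^+_R$ be the Levi subalgebra of $\tilde\fg_R$ attached to $I$. In case (GL) it is isomorphic to $\gl_n$. Write $\Phi^+$ for its positive roots, $s_i$ for the simple reflections, and $Q^+:=\sum_{i\in I}\NN\alpha_i$. We drop the subscript $R$ after extending scalars to $\kk$.

By the assumption on $p$, the $\kappa_i$ and the nonzero structure constants $N_{\alpha,\beta}$ are units in $R$. So the elements $h_i:=\kappa_i\alpha_i^\vee$ ($i\in\tilde I$) form a basis of $\fh_R$. Choose simple root vectors $e_i^\pm$ with $[e_i^+,e_i^-]=h_i$. For each $\beta\in\Phi^+$ fix an expression $\beta=\alpha_{i_1}+\dots+\alpha_{i_m}$ whose initial partial sums are all roots, and put
\begin{equation}\label{eq:rootvectors}
e^\pm_\beta:=(\pm\ad e^\pm_{i_m})\cdots(\pm\ad e^\pm_{i_2})(e^\pm_{i_1}).
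\end{equation}
These elements form a basis of $\fn^\pm_R$. The following lemma isolates the combinatorial step of Serre's argument.

\begin{Lemma}\label{lem:serre}
Let $K$ be $R$ or $\kk$. Let $L$ be a $(Q^+\times\NN)$-graded Lie algebra over $K$, generated by elements $y_{i,r}$ of degree $(\alpha_i,r)$ with $[y_{i,r},y_{i,s}]=0$. Suppose that $y_{i,r}\mapsto e_i^+t^r$ defines a homomorphism $L\to\fn^+_K[t]$, and that $L_{\gamma,r}\cong L_{s_i\gamma,r}$ as $K$-modules for all $i\in I$, $r\geq0$ and $\gamma\in Q^+\setminus\ZZ\alpha_i$. Then this homomorphism is an isomorphism.
\end{Lemma}
\begin{proof}
We show by induction on the height of $\gamma\neq0$ that $L_{\gamma,r}$ is cyclic, and is zero unless $\gamma\in\Phi^+$. Choose $i$ with $(\gamma,\alpha_i)>0$. The claim is clear if $\gamma\in\ZZ\alpha_i$. Otherwise $s_i\gamma$ either lies outside $Q^+$, in which case $L_{\gamma,r}=0$, or has smaller height. This proves the claim. The homomorphism is surjective, and a surjection from a cyclic module onto a free module of rank one is bijective.
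\end{proof}

\subsection{The center of the enveloping algebra}
Let $\fa:=\fh\ltimes(\fn^-\times\fn^+)$ be the {\em contraction} of $\fg$. It has the same brackets as $\fg$, except that $[\fn^+,\fn^-]=0$. Let $\fl$ be $\fg$ or $\fa$. Then $\fl[t]$ is a restricted Lie algebra with $(h_it^r)^{[p]}=h_it^{rp}$ and $(e^\pm_\beta t^r)^{[p]}=0$. The map $\pi(y):=y^p-y^{[p]}$ is $p$-semilinear, and its image generates the {\em $p$-center} $Z_p(\fl[t])$ of $U(\fl[t])$.

Put $\fz:=\{h\in\fh;~\alpha_i(h)=0\text{ for all }i\in I\}$ and $\ell:=\dim\fz$. In case (GL) we have $\ell=1$. In case (S), $\ell$ is the corank of the Cartan matrix modulo $p$. Thus $\ell=0$ except for
\begin{equation}\label{eq:list}
A_{n-1}\ (p\mid n),\qquad E_6\ (p=3),\qquad D_n,\ E_7\ (p=2),
\end{equation}
where $\ell=2$ for $D_n$ with $n$ even and $\ell=1$ otherwise. Let $z_1,\dots,z_\ell$ be a basis of $\fz$ inside $\sum_i\FF_ph_i$. Choose $I'\subseteq\tilde I$ so that the $h_i$ ($i\in I'$) complete it to a basis of $\fh$. Set
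\[
\mathcal B:=\{e^\pm_\beta,h_i;~\beta\in\Phi^+,i\in\tilde I\},\qquad
\mathcal B':=\{e^\pm_\beta,h_i;~\beta\in\Phi^+,i\in I'\}.
\]
An ordered monomial is {\em restricted} if all its exponents are less than $p$. The next result adapts \cite[Theorem 3.4]{BT18}.

\begin{Proposition}\label{prop:classical}
Let $Z'$ be the subalgebra of $U(\fl[t])$ generated by $\fz[t]$ and $Z_p(\fl[t])$. Below, $r$ runs over $\NN$.
\begin{enumerate}
\item $Z_p(\fl[t])$ is freely generated by the $\pi(yt^r)$ with $y\in\mathcal B$. The restricted monomials in these $yt^r$ form a basis of $U(\fl[t])$ over it.
\item $Z'$ is freely generated by the $z_lt^r$ and the $\pi(yt^r)$ with $y\in\mathcal B'$. The restricted monomials in these $yt^r$ form a basis of $U(\fl[t])$ over it.
\item $U(\fz[t])\cap Z_p(\fl[t])$ is freely generated by the $\pi(z_lt^r)=(z_lt^r)^p-z_lt^{rp}$.
\item Unless $\fg=\fsl_2$ and $p=2$, the center of $U(\fl[t])$ is $Z'$.
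\end{enumerate}
\end{Proposition}
\begin{proof}
The leading term of $\pi(y)$ in $S(\fl[t])$ is $y^p$. So (1)--(3) follow from the PBW theorem and the semilinearity of $\pi$.

For (4), note that no root vanishes on $\fh$. Indeed, by conjugacy it is enough to consider a simple root $\alpha_j$, and $\alpha_j(h_i)\neq0$ for a neighbor $i\in\tilde I$ of $j$. For $\fsl_2$ with $p>2$ take $i=j$. Hence the center of $\fl$ is $\fz$, and the operators $\ad y$ ($y\in\mathcal B'$) are linearly independent.

Let $f\in S(\fl[t])$ be invariant, and let $M$ exceed every exponent of $t$ occurring in $f$. For all $y'\in\fl$,
\[
0=\ad(y't^M)(f)=\sum_{r\geq0}\sum_{y\in\mathcal B'}\frac{\partial f}{\partial(yt^r)}\,[y',y]t^{M+r}.
\]
No variable from $\fl t^{M+r}$ occurs in these partial derivatives. Therefore $\sum_y\partial f/\partial(yt^r)\otimes\ad y=0$ for each $r$, and all the derivatives vanish. So $f$ is a polynomial in the $z_lt^r$ and the $(yt^r)^p$. Now (4) follows by induction on the PBW degree.
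\end{proof}

\section{Modular shifted Yangians}\label{sec:yangians}

\subsection{The Drinfeld generators}
Fix a coweight $\lambda=(\lambda_i)\in\ZZ^I$, and put $\lambda_0:=0$ in case (GL). To avoid dividing by $2$, we fix scalars $\eta_{ij}\in R$ with $\eta_{ij}+\eta_{ji}=(\alpha_i,\alpha_j)$. In particular $\eta_{ii}=\kappa_i$.

Let $\bY(\lambda)$ be the $\QQ$-algebra with generators $x^\pm_{i,r},h_{i,r}$ ($i\in\tilde I$, $r\geq0$) and the following relations. Write
\[
H_i(u):=1+\sum_{r\geq0}h_{i,r}u^{-r-1},\qquad
\xi_i(u)=\sum_{r\in\ZZ}\xi_{i,r}u^{-r-1}:=u^{\lambda_i}H_i(u).
\]
We impose
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{i,j}\xi_{i,r+s},\label{Y1}\\
[\xi_{i,r+1},x^+_{j,s}]-[\xi_{i,r},x^+_{j,s+1}]=\eta_{ij}\xi_{i,r}x^+_{j,s}+\eta_{ji}x^+_{j,s}\xi_{i,r}\quad(r\in\ZZ),\label{Y2}\\
[x^+_{i,r+1},x^+_{j,s}]-[x^+_{i,r},x^+_{j,s+1}]=\eta_{ij}x^+_{i,r}x^+_{j,s}+\eta_{ji}x^+_{j,s}x^+_{i,r},\label{Y3}\\
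\sum_{w\in S_m}\ad x^+_{i,r_{w(1)}}\cdots\ad x^+_{i,r_{w(m)}}(x^+_{j,s})=0\quad(i\neq j,\ m=1-a_{ij}),\label{Y4}
\end{gather}
together with the images of these relations under the anti-involution $\tau$ that fixes $h_{i,r}$ and exchanges $x^+_{i,r}$ with $x^-_{i,r}$. The algebra is graded by the root lattice. Let $\bY^\pm$ and $\bY^0$ be the subalgebras generated by the $x^\pm_{i,r}$ and by the $h_{i,r}$. The {\em loop filtration} $\rF$ on $\bY(0)$, $\bY^\pm$, $\bY^0$, and on their forms defined below, is obtained by giving the generators $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$. The image of an element in an associated graded algebra is called its {\em symbol}.

The usual choice is $\eta_{ij}=(\alpha_i,\alpha_j)/2$. Replacing $u$ by $u-\epsilon_i$ in $\xi_i(u)$ and in $\sum_rx^\pm_{i,r}u^{-r-1}$ changes $\eta_{ij}$ to $\eta_{ij}+\epsilon_i-\epsilon_j$. When $a_{ij}=0$, the relations only say that the generators with indices $i$ and $j$ commute, whatever $\eta_{ij}$ is. The Dynkin diagram is a tree, so any two choices of $\eta$ differ by such a substitution with $\epsilon_i\in R$, and over $\QQ$ we may reduce to the usual choice. We can therefore use the following known result.

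\begin{Theorem}\label{thm:char0}
\begin{enumerate}
\item The algebras $\bY^\pm$, with their generators, do not depend on $\lambda$, and $\bY^0$ is the polynomial algebra on the $h_{i,r}$. Multiplication $\bY^-\otimes\bY^0\otimes\bY^+\to\bY(\lambda)$ is bijective.
\item There is an isomorphism $U(\tilde\fg_\QQ[t])\to\gr\bY(0)$ sending $e_i^\pm t^r$ and $h_it^r$ to the symbols of $x^\pm_{i,r}$ and $h_{i,r}$.
\end{enumerate}
\end{Theorem}
Part (1) comes from \cite[Corollary 3.15]{FKPRW}; see \cite[Section 2.1]{HZ} for the statement in all types. Part (2) is due to \cite{Lev}; see \cite[Theorem B.2]{FT}. Both are stated there over $\mathbb C$ and descend to $\QQ$.

Let $Y_R(\lambda)\subseteq\bY(\lambda)$ be the $R$-subalgebra generated by the $x^\pm_{i,r}$ with $i\in I$ and the $h_{i,r}$ with $i\in\tilde I$. Define $Y_R^\pm$ and $Y_R^0$ in the same way. The {\em modular shifted Yangian} is
\[
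Y(\lambda):=\kk\otimes_RY_R(\lambda),
\]
and we put $Y^\pm:=\kk\otimes_RY^\pm_R$, $Y^0:=\kk\otimes_RY^0_R$. Up to isomorphism these algebras do not depend on $\eta$.

Write $x_j^+[f]$ for the linear extension of $t^r\mapsto x^+_{j,r}$, applied coefficientwise to series in $u^{-1}$. Relation \eqref{Y2} says that $H_i(u)x_j^+[(u-t-\eta_{ij})f]=x_j^+[(u-t+\eta_{ji})f]H_i(u)$. As in \cite[Section 2]{GTL}, we rewrite it as
\begin{equation}\label{eq:conj}
H_i(u)\,x_j^+[f]\,H_i(u)^{-1}=x_j^+[g_{ij}(u-t)f],\qquad g_{ij}(w):=\frac{w+\eta_{ji}}{w-\eta_{ij}}.
\end{equation}

\subsection{Divided adjoint powers}
The following identities are close relatives of the type $A$ computations in \cite[Section 4]{BT18} and \cite[Section 3]{CH24}. We record them with divided powers.

\begin{Lemma}\label{lem:rankone}
Fix $i\in I$ and $r\geq0$. Put $\partial:=\ad x^+_{i,r}$, $\partial^{(m)}:=\partial^m/m!$ and
\[
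X(u):=\sum_{s\geq r}x^+_{i,s}u^{r-s-1},\qquad X'(u):=\sum_{0\leq s<r}x^+_{i,s}u^{r-s-1}.
\]
The following hold in $\bY(\lambda)$ for all $m\geq0$, where $[u^k]$ extracts a coefficient:
\begin{align}
\partial^{(m)}X(u)&=(-\kappa_i)^mX(u)^{m+1},\label{d1}\\
\partial^{(m)}X'(u)&\equiv\kappa_i^mX'(u)^{m+1}\pmod{u^r},\label{d2}\\
\partial^{(m)}H_j(u)&=\kappa_i^m\tbinom{-a_{ij}}{m}H_j(u)X(u+\eta_{ij})^m,\label{d3}\\
\partial^{(m+1)}x^-_{j,s}&=\delta_{i,j}(-\kappa_i)^m[u^{-r-s-1}]\,\xi_i(u)X(u+\kappa_i)^m,\label{d4}\\
\partial^{(m)}x^+_{j,s}&=0\qquad\text{if }j\neq i\text{ and }m>-a_{ij}.\label{d5}
\end{align}
\end{Lemma}
\begin{proof}
Write $x_s:=x^+_{i,s}$. For $k\leq s$ we have
\begin{equation}\label{eq:xx}
[x_k,x_s]=-\kappa_i\sum_{l=k}^{s-1}x_lx_{k+s-1-l}.
\end{equation}
This is trivial for $s=k$, and for $s=k+1$ it is \eqref{Y3} with equal indices, divided by $2$. Relation \eqref{Y3} also gives the step from $(k+1,s)$ to $(k,s+1)$. Now \eqref{eq:xx} is the case $m=1$ of \eqref{d1} and \eqref{d2}, and the Leibniz rule gives the general case.

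Since $g_{ji}(w)^{-1}=1-\kappa_ia_{ij}/(w+\eta_{ij})$, equation \eqref{eq:conj} yields
\begin{equation}\label{eq:xH}
[x^+_{i,r},H_j(u)]=-\kappa_ia_{ij}H_j(u)X(u+\eta_{ij}).
\end{equation}
Hence $\partial$ sends $H_j(u)X(u+\eta_{ij})^m$ to $-\kappa_i(a_{ij}+m)H_j(u)X(u+\eta_{ij})^{m+1}$, and \eqref{d3} follows. We get \eqref{d4} from \eqref{Y1} and \eqref{d3}, because $\binom{-2}{m}=(-1)^m(m+1)$. Finally, \eqref{d5} is \eqref{Y4} with equal indices.
\end{proof}

\begin{Corollary}\label{cor:divided}
All the operators $(\ad x^\pm_{i,r})^{(m)}$ with $i\in I$ preserve $Y_R(\lambda)$. Consequently $(x^\pm_{i,r})^p$ is central in $Y(\lambda)$.
\end{Corollary}
\begin{proof}
Using $\tau$, it suffices to treat $x^+_{i,r}$. By Lemma \ref{lem:rankone}, and because $m!\in R^\times$ for $m\leq-a_{ij}$, each $\partial^{(m)}$ maps the generators into $Y_R(\lambda)$. Now use $\partial^{(m)}(yy')=\sum_k\partial^{(k)}(y)\partial^{(m-k)}(y')$. On $Y(\lambda)$ we then have $\ad\big((x^+_{i,r})^p\big)=\partial^p=p!\,\partial^{(p)}=0$.
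\end{proof}

Now take $\lambda=0$ and $r=0$. By Lemma \ref{lem:rankone}, the operators $\partial^{(m)}$ preserve the loop filtration of $Y_R(0)$, and they kill any given element when $m$ is large. So, for $i\in I$,
\begin{equation}\label{eq:Ti}
T_i:=\exp(\ad x^+_{i,0})\exp(-\kappa_i^{-1}\ad x^-_{i,0})\exp(\ad x^+_{i,0})
\end{equation}
is an automorphism of $Y_R(0)$, and both $T_i$ and $T_i^{-1}$ preserve the filtration. The operator $\ad h_{j,0}$ acts on elements of weight $\gamma$ by $(\alpha_j,\gamma)$. By $\fsl_2$-theory over $\QQ$, the map $T_i$ therefore carries weight $\gamma$ to weight $s_i\gamma$.

\subsection{The PBW theorem}
With the indices used in \eqref{eq:rootvectors}, define
\[
x^+_{\beta,r}:=\ad x^+_{i_m,0}\cdots\ad x^+_{i_2,0}(x^+_{i_1,r}),\qquad x^-_{\beta,r}:=\tau(x^+_{\beta,r}).
\]

\begin{Theorem}\label{thm:PBW}
The ordered monomials in the $x^\pm_{\beta,r}$ form a basis of $Y^\pm_R$, and multiplication $Y_R^-\otimes Y_R^0\otimes Y_R^+\to Y_R(\lambda)$ is bijective for every $\lambda$. For the loop filtration we have $\gr Y^\pm_R=U(\fn_R^\pm[t])$ and $\gr Y_R(0)=U(\fg_R[t])$, and the symbol of $x^\pm_{\beta,r}$ is $e^\pm_\beta t^r$. The same statements hold over $\kk$.
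\end{Theorem}
\begin{proof}
Suppose first that $I=\tilde I$ and $\lambda=0$. We do not yet know that $\gr Y_R(0)$ is torsion free. Let $L$ be its Lie subalgebra generated by the symbols $\bar x^\pm_{i,r}$, $\bar h_{i,r}$. By \eqref{Y1}, \eqref{eq:xx} and \eqref{eq:xH}, the $\bar h_{i,r}$ commute and
\begin{equation}\label{eq:symbols}
[\bar x^+_{i,r},\bar x^-_{j,s}]=\delta_{i,j}\bar h_{i,r+s},\quad
[\bar h_{i,r},\bar x^\pm_{j,s}]=\pm(\alpha_i,\alpha_j)\bar x^\pm_{j,r+s},\quad
[\bar x^\pm_{i,r},\bar x^\pm_{i,s}]=0.
\end{equation}
Thus $L=L^-\oplus L^0\oplus L^+$, where $L^\pm$ is generated by the $\bar x^\pm_{i,r}$ and $L^0$ is spanned by the $\bar h_{i,r}$.

We claim that $T_iL=L$. Take $r=0$ in \eqref{d1}, \eqref{d3} and \eqref{d4}. On the right, every product of two or more generators has smaller loop degree than the corresponding generator on the left. Moreover, for $j\neq i$ the element $\partial^{(m)}x^+_{j,s}$ is an $R$-multiple of an iterated commutator. So each exponential in \eqref{eq:Ti}, and its inverse, maps the generators of $L$ into $L$. This proves the claim.

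The natural map $\gr Y_R(0)\to\gr\bY(0)$ restricts to a homomorphism $L^+\to\fn_R^+[t]$ by Theorem \ref{thm:char0}(2). It is an isomorphism by the claim and Lemma \ref{lem:serre}. Applying $\tau$, we see that $L$ is spanned by the symbols of the $x^-_{\beta,r}$, $h_{i,r}$, $x^+_{\beta,r}$. Hence $\rF_dY_R(0)$ is spanned by the ordered monomials of degree at most $d$ in these three families, taken in this order. These monomials are linearly independent by Theorem \ref{thm:char0}(2). So $\gr Y_R(0)=U(\fg_R[t])$.

By Theorem \ref{thm:char0}(1), the expansion of an element of $Y_R^\pm$ in this basis involves only monomials in the $x^\pm_{\beta,r}$. This proves the statements about $Y_R^\pm$. In case (GL) they follow by restricting to weights in $\pm Q^+$.

For any $\lambda$, the relations \eqref{Y1}, \eqref{eq:xH} and the image of \eqref{eq:xH} under $\tau$ give $Y_R(\lambda)=Y_R^-Y_R^0Y_R^+$. Multiplication is injective by Theorem \ref{thm:char0}(1), since the three factors are free $R$-modules. For $\lambda=0$ this reordering does not raise loop degrees, which gives $\gr Y_R(0)$ in case (GL) as well. Each filtered piece is spanned by part of the basis, so all the statements pass to $\kk$.
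\end{proof}

We now introduce a filtration that is available for every shift. Fix an integer $N\geq1$ with $N>\lambda_i$ for all $i$. The {\em contraction filtration} on $Y(\lambda)$ is defined by
\[
\deg x^\pm_{i,r}:=r+N,\qquad\deg h_{i,r}:=r.
\]
We write $\gr'$ for the associated graded algebra.

\begin{Lemma}\label{lem:contraction}
For every $\lambda$ we have $\gr'Y(\lambda)\cong U(\fa[t])$. For an element of $Y^0$, or a weight vector of $Y^\pm$, the symbol in $\gr'Y(\lambda)$ is its loop symbol.
\end{Lemma}
\begin{proof}
On a weight space of $Y^\pm$ the two degrees differ by a constant. So the new symbols of the $x^\pm_{i,r}$ generate a quotient of $\fn^\pm[t]$. The middle relation of \eqref{eq:symbols} still holds, by \eqref{eq:xH}. The element $\xi_{i,r+s}$ has degree at most $\max(0,r+s+\lambda_i)<r+s+2N$, so the symbols of $x^+_{i,r}$ and $x^-_{j,s}$ commute. We obtain a graded surjection $U(\fa[t])\to\gr'Y(\lambda)$. Each filtered piece is therefore spanned by the PBW monomials of at most that degree. These are independent by Theorem \ref{thm:PBW}, so the surjection is bijective.
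\end{proof}

\subsection{Drinfeld presentation}
We show that reduction modulo $p$ produces no new relations, except possibly at the smallest primes. This is needed only for Corollary \ref{cor:typeC}.

\begin{Theorem}\label{thm:presentation}
Suppose that $p\geq5$, or that $p=3$ and the type is simply laced. Then $Y(\lambda)$ is presented over $\kk$ by the generators $x^\pm_{i,r}$ $(i\in I)$ and $h_{i,r}$ $(i\in\tilde I)$, the relations \eqref{Y1}--\eqref{Y4}, and their images under $\tau$.
\end{Theorem}
\begin{proof}
Let $\widehat Y$ be the algebra with this presentation. It maps onto $Y(\lambda)$, and $\widehat Y=\widehat Y^-\widehat Y^0\widehat Y^+$ as before. By Theorem \ref{thm:PBW}, it suffices to show that the ordered monomials span $\widehat Y^+$.

We claim that the following expressions in the symbols $y_{j,r}$ of the $x^+_{j,r}$ vanish in $\gr\widehat Y^+$, where $j\neq l$:
\begin{itemize}
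\item[(a)] $[y_{j,r},y_{j,s}]$;
\item[(b)] $[y_{j,r+1},y_{l,s}]-[y_{j,r},y_{l,s+1}]$;
\item[(c)] $\ad y_{j,r_1}\cdots\ad y_{j,r_m}(y_{l,s})$, with $m=1-a_{jl}$.
\end{itemize}
Relation \eqref{Y3} gives (b). It also shows that (a) depends only on $r+s$, so (a) vanishes because $p\neq2$. Then (c) follows from \eqref{Y4}, since $m<p$. Let $L$ be the Lie algebra defined by the relators (a)--(c). It remains to prove $L\cong\fn^+[t]$, and we do so by checking the symmetry required in Lemma \ref{lem:serre}.

Fix $i\in I$. Let $e,h,f$ be the standard basis of $\fsl_2$, and let $U^-\subset SL_2(\kk)$ be the lower unitriangular subgroup. For $j\in I\setminus\{i\}$, let $V_j$ be the simple $SL_2$-module of dimension $1-a_{ij}$ with lowest weight $a_{ij}$ and lowest weight vector $v_j$. Let $\fF$ be the free Lie algebra on $\bigoplus_jV_j[t]$. The group $SL_2$ acts on $\fF$, and $\fsl_2[t]$ acts compatibly by derivations. Put $y_{j,r}=v_jt^r$. Let $\fK$ be the smallest $e\kk[t]$-stable ideal of $\fF$ containing (a)--(c) for $j,l\neq i$, together with
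\begin{itemize}
\item[(d)] $\ad(v_jt^{r_1})\cdots\ad(v_jt^{r_m})(ev_jt^s)$, with $m=-a_{ji}\geq1$.
\end{itemize}
Then $L\cong e\kk[t]\ltimes\fF/\fK$, where $y_{i,r}$ corresponds to $et^r$. Indeed, (d) is (c) with $l=i$. The other relators involving $i$ say precisely that the $y_{i,r}$ commute and act on the elements $(\ad y_{i,0})^ky_{j,s}$ as the $et^r$ act on $e^kv_jt^s$.

The span of the generators (a)--(d) of $\fK$ is stable under $h\kk[t]$. The operators $ft^s$ kill (a)--(c), and they map (d) into the ideal generated by (a). Hence $\fK$ is $\fsl_2[t]$-stable. It follows that $\fK':=\bigcap_{g\in SL_2}g\fK$ is an ideal stable under both $SL_2$ and $\fsl_2[t]$. We use the following observation.

$(\ast)$ {\em If $\rho\in\fK$ has weight $-k$ with $0\leq k<p$, and is fixed by $U^-$ modulo $\fK'$, then $\rho\in\fK'$.}

Indeed, the $SL_2$-submodule of $\fF/\fK'$ generated by $\rho$ is a quotient of a Weyl module of highest weight $k<p$. So it is spanned by $\rho,e\rho,\dots,e^k\rho$, which lie in $\fK$.

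The relators (b) and (c) are $U^-$-fixed, with $k=|a_{ij}|+|a_{il}|$ and $k=(1-a_{jl})|a_{ij}|+|a_{il}|$. The Dynkin diagram is a tree with at most one multiple edge, and $i,j,l$ are distinct. So $k\leq2$ in simply laced types and $k\leq4$ in general, and $(\ast)$ applies. For (a) we have $k=2|a_{ij}|$, and $(\ast)$ applies unless $a_{ij}=-3$. In that case $a_{ji}=-1$, and the relator $[v_jt^r,ev_jt^r]$ of type (d) is $U^-$-fixed of weight $-4$. It lies in $\fK'$, and applying $ft^s$ gives $3[v_jt^r,v_jt^{r+s}]\in\fK'$. Thus (a) always lies in $\fK'$. Now (d) is $U^-$-fixed modulo $\fK'$, with $k=(1-a_{ji})|a_{ij}|-2$. This is $0$ in simply laced types and at most $4$ in general.

We conclude that $\fK=\fK'$. So $SL_2$ acts on $\fF/\fK$, preserving the degree in $t$ and the coefficients of the $\alpha_j$ with $j\neq i$. Its Weyl element gives $L_{\gamma,r}\cong L_{s_i\gamma,r}$ for $\gamma\notin\ZZ\alpha_i$.
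\end{proof}

\subsection{Comparison with $Y_n(\sigma)$}\label{ss:typeA}
In type $A$ we take $\eta_{i,i+1}=0$ and $\eta_{i+1,i}=-1$. In case (GL), put
\begin{equation}\label{eq:dictionary}
d_a(u):=H_0(u)\cdots H_{a-1}(u),\qquad f_i^{(r+1)}:=x^+_{i,r},\qquad e_i^{(r+1)}:=x^-_{i,r}
\end{equation}
for $1\leq a\leq n$ and $i\in I$. By \eqref{eq:conj}, conjugation by $d_a(u)$ acts on $x_j^+[f]$ through the factor
\begin{equation}\label{eq:dfactor}
g_{0j}(w)\cdots g_{a-1,j}(w)=(w+\delta_{a,j+1}-\delta_{a,j})/w.
\end{equation}
For $\lambda=0$, this and \eqref{Y1}, \eqref{Y3}, \eqref{Y4}, \eqref{eq:xx} are the relations of the Drinfeld presentation of $Y_n$ in characteristic zero \cite[Theorem 5.2]{BK05}. The resulting homomorphism to $\bY(0)$ is injective, since it induces the embedding $U(\gl_n[t])\to U(\fsl_{n+1}[t])$ on graded algebras.

The RTT Yangian over $R$ is spanned by ordered monomials in its generators, and these are independent over $\QQ$. So it is an $R$-form of the rational Yangian. By Gauss decomposition it is generated by the Drinfeld generators \eqref{eq:dictionary}. It therefore equals $Y_R(0)$, and $Y(0)=Y_n$ for every $p$.

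Let $\sigma=(s_{i,j})$ be a shift matrix and $\lambda_i=s_{i,i+1}+s_{i+1,i}$. The relations show that
\[
h_{i,r}\mapsto h_{i,r},\qquad x^+_{i,r}\mapsto x^+_{i,r+s_{i+1,i}},\qquad x^-_{i,r}\mapsto x^-_{i,r+s_{i,i+1}}
\]
defines a homomorphism over $\QQ$, and hence a homomorphism $Y(\lambda)\to Y_n$. The images of the PBW monomials have independent loop symbols, so this map is injective. Its image is $Y_n(\sigma)$, by the definition in \cite{BT18}.

\section{Centers of modular shifted Yangians}\label{sec:centers}

All the central elements constructed in the next three subsections lie in $Y^-$, $Y^0$ or $Y^+$, and their definitions do not involve $\lambda$.

\subsection{Harish-Chandra center}
Consider a finite product $c(u)=\prod H_i(u-\nu)^{n_{i,\nu}}$, where $i\in\tilde I$, $\nu\in\FF_p$ and $n_{i,\nu}\in\ZZ$. By \eqref{eq:conj} and its image under $\tau$, the coefficients of $c(u)$ are central in $Y(\lambda)$ provided that
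\begin{equation}\label{eq:criterion}
\prod_{i,\nu}g_{ij}(w-\nu)^{n_{i,\nu}}=1\quad\text{in }\FF_p(w)\text{ for all }j\in I.
\end{equation}
The coefficient of $u^{-r-1}$ in $c(u)$ lies in $\rF_rY^0$. Its image in degree $r$ is $zt^r$, where $z=\sum n_{i,\nu}h_i$.

\begin{Proposition}\label{prop:HC}
For a suitable basis $z_1,\dots,z_\ell$ of $\fz$, there are products $c_l(u)=\sum_{r\geq0}c_l^{(r)}u^{-r}$ of this form that satisfy \eqref{eq:criterion} and for which $c_l^{(r+1)}$ has symbol $z_lt^r$.
\end{Proposition}
\begin{proof}
We treat case (GL) and the cases in \eqref{eq:list}.

In case (GL), take the quantum determinant $c(u)=\prod_{a=1}^nd_a(u-a+1)$. By \eqref{eq:dfactor}, the left side of \eqref{eq:criterion} is $\frac{w-j}{w-j+1}\cdot\frac{w-j+1}{w-j}=1$. Here $z=\sum_i(n-i)h_i\neq0$.

In type $A_{n-1}$ with $p\mid n$, take the same product with all factors $H_0$ omitted. These factors contribute only for $j=1$, where they give $\prod_{a=1}^n\frac{w-a}{w-a+1}=\frac{w-n}{w}=1$.

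In type $E_6$ with $p=3$, take $\eta_{ij}=(\alpha_i,\alpha_j)/2$. Then $g_{ij}(w)=\frac{w+1}{w-1}$ if $i,j$ are equal or adjacent, and $g_{ij}=1$ otherwise. Label the long chain of the diagram $1,\dots,5$. Then $c(u)=H_1(u)H_2(u)^{-1}H_4(u)H_5(u)^{-1}$ satisfies \eqref{eq:criterion}.

In types $D_n$ and $E_7$ with $p=2$, write a basis vector of $\fz$ as $z=\sum_{i\in S}h_i$. Every vertex has an even number of neighbors in $S$, hence none or two. We have $g_{ij}(w)=(\frac{w+1}{w})^{\pm1}$ if $i,j$ are adjacent, and $g_{ij}=1$ otherwise, including for $i=j$. We look for $c(u)=\prod_{i\in S}H_i(u)^{\epsilon_i}$ with $\epsilon_i=\pm1$. For each $j$ with two neighbors $i,i'\in S$, condition \eqref{eq:criterion} prescribes the value of $\epsilon_i\epsilon_{i'}$. The graph on $S$ with these edges $\{i,i'\}$ has no cycle, because a cycle would give a closed walk without backtracking in the Dynkin diagram. So the signs can be chosen.
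\end{proof}

We fix these series. The {\em Harish-Chandra center} $Z_\HC$ is the subalgebra generated by the $c_l^{(r)}$. It equals $\kk$ when $\ell=0$.

\subsection{Off-diagonal $p$-central elements}
By Corollary \ref{cor:divided}, the operators $\partial_i^{(m)}:=(\ad x^+_{i,0})^{(m)}$ act on $Y(\lambda)$. By Lemma \ref{lem:rankone}, they preserve $Y^+$ and its loop filtration. With the indices used in \eqref{eq:rootvectors}, define
\begin{equation}\label{eq:P}
P^+_{\beta,r}:=\partial_{i_m}^{(p)}\cdots\partial_{i_2}^{(p)}\big((x^+_{i_1,r})^p\big),\qquad P^-_{\beta,r}:=\tau(P^+_{\beta,r}).
\end{equation}

\begin{Theorem}\label{thm:P}
For $\beta\in\Phi^+$ and $r\geq0$, the element $P^\pm_{\beta,r}$ is central in $Y(\lambda)$. It has weight $\pm p\beta$, lies in $\rF_{rp}Y^\pm$, and has symbol $(e^\pm_\beta t^r)^p$.
\end{Theorem}
\begin{proof}
It suffices to treat $P^+_{\beta,r}$. By the Leibniz rule, $\phi_\zeta:=\sum_m\zeta^m\partial_i^{(m)}$ is an algebra endomorphism of $Y(\lambda)[[\zeta]]$. It is the identity modulo $\zeta$, so it is an automorphism and preserves the center. Thus each $\partial_i^{(m)}$ preserves $Z(Y(\lambda))$, and $P^+_{\beta,r}$ is central by Corollary \ref{cor:divided}. The weight and the filtration degree are clear.

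For $\zeta\in\kk$, the map induced by $\phi_\zeta$ on $\gr Y^+=U(\fn^+[t])$ comes from the root element $\exp(\zeta\ad e_i^+)$ of the Chevalley group. This element acts by an automorphism of the restricted Lie algebra $\fn^+[t]$, so it commutes with $\pi$. For $y=e^+_\gamma t^r$, semilinearity gives
\[
\sum_m\zeta^m\partial_i^{(m)}\big(\pi(y)\big)=\pi\Big(\sum_m\zeta^m\partial_i^{(m)}y\Big)=\sum_m\zeta^{mp}\,\pi\big(\partial_i^{(m)}y\big).
\]
Comparing coefficients of $\zeta^p$, we find
\[
\partial_i^{(p)}\big((e^+_\gamma t^r)^p\big)=\big([e_i^+,e^+_\gamma]t^r\big)^p.
\]
The formula for the symbol follows by induction along \eqref{eq:rootvectors}.
\end{proof}

\subsection{Diagonal $p$-central elements}
Following \cite{BT18}, for $i\in\tilde I$ and $1\leq l\leq\ell$ we put
\[
B_i(u)=\sum_{r\geq0}B_i^{(r)}u^{-r}:=\prod_{\nu\in\FF_p}H_i(u-\nu),\qquad
bc_l(u)=\sum_{r\geq0}bc_l^{(r)}u^{-r}:=\prod_{\nu\in\FF_p}c_l(u-\nu).
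\]
The next lemma is essentially \cite[Lemmas 2.9 and 2.11]{BT18}. We include a short proof.

\begin{Lemma}\label{lem:norm}
Let $C$ be a filtered commutative $\kk$-algebra, let $y(u)=\sum_{r\geq0}y_ru^{-r-1}$ with $y_r\in\rF_rC$, and let $\delta\in\{0,1\}$. Write $\prod_{\nu\in\FF_p}(\delta+y(u-\nu))=\sum_rn^{(r)}u^{-r}$. Then, for $r>0$,
\[
n^{(rp)}\equiv y_{r-1}^p-\delta y_{rp-p}\pmod{\rF_{rp-p-1}C},
\]
and $n^{(r)}$ is a linear combination of the $n^{(sp)}$ with $s>0$.
\end{Lemma}
\begin{proof}
Say that $f(u)=\sum_sf_su^{-s}$ has order at least $m$ if $f_s\in\rF_{s-m}C$ for all $s$. Thus $y(u)$ has order at least $1$. We have $f(u-\nu)=\sum_k(-\nu)^kf^{[k]}(u)$, and the Hasse derivative $f\mapsto f^{[k]}$ raises the order by $k$. The sum $\sum_\nu(-\nu)^k$ is $0$ for $k<p-1$ and $-1$ for $k=p-1$.

Expand the product as a sum over the subsets $S\subseteq\FF_p$ recording where $y$ is chosen. The full subset gives $y(u)^p$ modulo order $p+1$. Translation permutes the proper nonempty subsets freely, and the sum over the orbit of $S$ has order at least $|S|+p-1$. So only the singletons matter, and modulo order $p+1$ the product is
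\[
\delta+y(u)^p-\delta y^{[p-1]}(u)=\delta+\sum_{r>0}(y_{r-1}^p-\delta y_{rp-p})u^{-rp}.
\]
Here we used that $\binom{-s-1}{p-1}$ is $1$ modulo $p$ if $p\mid s$, and $0$ otherwise.

For the last assertion, apply to $\sum_{r>0}n^{(r)}u^{-r}$ a linear functional that kills all $n^{(sp)}$ with $s>0$. The result is invariant under $u\mapsto u+1$, so it is a series in $(u^p-u)^{-1}$. If it were nonzero, its leading exponent would be divisible by $p$. Hence it is zero.
\end{proof}

\begin{Corollary}\label{cor:B}
All $B_i^{(r)}$ are central in $Y(\lambda)$. For $r>0$, the symbols of $B_i^{(rp)}$ and $bc_l^{(rp)}$ are $\pi(h_it^{r-1})$ and $\pi(z_lt^{r-1})$. All coefficients of $B_i(u)$ and $bc_l(u)$ are polynomials in the $B_j^{(sp)}$.
\end{Corollary}
\begin{proof}
The numerator and the denominator of $\prod_\nu g_{ij}(w-\nu)$ both equal $w^p-w$, so \eqref{eq:criterion} holds for $B_i(u)$. The series $bc_l(u)$ is a product of integer powers of the $B_i(u)$. Now apply Lemma \ref{lem:norm}.
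\end{proof}

\subsection{The center of $Y(\lambda)$}
The {\em $p$-center} $Z_p$ of $Y(\lambda)$ is the subalgebra generated by all $B_i^{(r)}$ and by the set
\[
\mathcal P:=\{P^+_{\beta,r},P^-_{\beta,r};~\beta\in\Phi^+,\ r\geq0\}.
\]

\begin{Theorem}\label{thm:main}
For every coweight $\lambda$, the center $Z(Y(\lambda))$ is generated by $Z_\HC$ and $Z_p$. More precisely:
\begin{enumerate}
\item $Z_\HC$ is the polynomial algebra on $\{c_l^{(r)};~1\leq l\leq\ell,\ r>0\}$;
\item $Z_p$ is the polynomial algebra on $\mathcal P\cup\{B_i^{(rp)};~i\in\tilde I,\ r>0\}$;
\item $Z(Y(\lambda))$ is the polynomial algebra on
\[
\mathcal P\cup\{c_l^{(r)},B_i^{(rp)};~1\leq l\leq\ell,\ i\in I',\ r>0\};
\]
\item $Z_\HC\cap Z_p$ is the polynomial algebra on $\{bc_l^{(rp)};~1\leq l\leq\ell,\ r>0\}$;
\item $Y(\lambda)$ is free over $Z_p$ and over $Z(Y(\lambda))$. Bases are given by the restricted monomials in the $x^\pm_{\beta,r}$ and $h_{i,r}$, with $i\in\tilde I$ and $i\in I'$ respectively.
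\end{enumerate}
\end{Theorem}
\begin{proof}
We pass to $\gr'Y(\lambda)=U(\fa[t])$ using Lemma \ref{lem:contraction}. By Proposition \ref{prop:HC}, Theorem \ref{thm:P} and Corollary \ref{cor:B}, the elements $c_l^{(r+1)}$, $P^\pm_{\beta,r}$, $B_i^{(rp+p)}$, $bc_l^{(rp+p)}$ are central, and their symbols are
\[
z_lt^r,\qquad\pi(e^\pm_\beta t^r),\qquad\pi(h_it^r),\qquad\pi(z_lt^r).
\]
By Proposition \ref{prop:classical}, each of the four listed families has algebraically independent symbols. Together with the last assertion of Corollary \ref{cor:B}, this proves (1) and (2). It also gives $\gr'Z_\HC=U(\fz[t])$ and $\gr'Z_p=Z_p(\fa[t])$.

The elements in (4) lie in $Z_\HC\cap Z_p$. Their symbols generate $U(\fz[t])\cap Z_p(\fa[t])$, which contains $\gr'(Z_\HC\cap Z_p)$. So (4) follows by induction on the degree.

Let $Z$ be the algebra generated by the elements in (3), so that $\gr'Z=Z'$. Lifting the bases of Proposition \ref{prop:classical} gives (5), with $Z$ in place of $Z(Y(\lambda))$. It remains to show that $Z=Z(Y(\lambda))$. Unless $\fg=\fsl_2$ and $p=2$, this follows from
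\[
Z'=\gr'Z\subseteq\gr'Z(Y(\lambda))\subseteq Z(U(\fa[t]))=Z'.
\]

Finally let $\fg=\fsl_2$ and $p=2$, and drop the index $i$. Here $c(u)=H(u-1)$, so $Z$ is generated by the central elements $h_r$ and $(x^\pm_r)^2$. Filter $Y(\lambda)$ by $\deg x_r^\pm=r+N$ and $\deg h_r=r+2N-\lambda$. By \eqref{Y1}, \eqref{eq:xx} and Theorem \ref{thm:PBW}, the graded algebra is the enveloping algebra of a Lie algebra with basis $\bar x^\pm_r,\bar h_r$. Its only nonzero brackets are $[\bar x^+_r,\bar x^-_s]=\bar h_{r+s+\lambda}$ for $r+s+\lambda\geq0$. An invariant $f$ of its symmetric algebra satisfies $\sum_r(\partial f/\partial\bar x^\pm_r)\bar h_{M+r+\lambda}=0$ for all large $M$. So these derivatives vanish, and the center of the graded algebra is generated by the $\bar h_r$ and $(\bar x_r^\pm)^2$. Again $Z=Z(Y(\lambda))$.
\end{proof}

Let $\theta_\lambda:Y(0)\to Y(\lambda)$ be the linear bijection given by the identity map of $Y^-\otimes Y^0\otimes Y^+$.

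\begin{Corollary}\label{cor:theta}
We have $Z(Y(\lambda))\cap Y^\pm=\kk[P^\pm_{\beta,r};~\beta\in\Phi^+,r\geq0]$. In particular, $Z_p$ does not depend on the choices in \eqref{eq:rootvectors}. The map $\theta_\lambda$ restricts to an algebra isomorphism $Z(Y(0))\to Z(Y(\lambda))$ that matches the $p$-centers and the Harish-Chandra centers.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:main}(3), the center is the tensor product of three subalgebras of $Y^-$, $Y^0$ and $Y^+$. None of them depends on $\lambda$.
\end{proof}

For many roots one can replace $P^+_{\beta,r}$ by a $p$-th power.

\begin{Corollary}\label{cor:powers}
Let $j\in I$, and let $\beta$ be conjugate to $\alpha_j$ under $\langle s_i;~i\in I\setminus\{j\}\rangle$. Let $y$ be an iterated commutator of weight $\beta$, formed from one $x^+_{j,r}$ and some $x^+_{i,0}$ with $i\neq j$. Then $y^p\in Z_p$ for every $\lambda$.
\end{Corollary}
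\begin{proof}
Regard $y$ as an element of $Y_R(0)$. Under the operators $\ad x^\pm_{i,0}$ with $i\in I\setminus\{j\}$, the element $x^+_{j,r}$ generates a lowest weight module $V\subseteq\bY(0)$. This module contains $y$ and is stable under the corresponding $T_i^{\pm1}$. Its $\alpha_j$-weight space is $\QQ x^+_{j,r}$. Hence $y=cT(x^+_{j,r})$ for some product $T$ of these $T_i$ and some $c\in\QQ$. Since $T^{-1}y\in Y_R(0)$, Theorem \ref{thm:PBW} gives $c\in R$. Thus $y^p=c^pT((x^+_{j,r})^p)$ is central in $Y(0)$. It lies in $Y^+$, so Corollary \ref{cor:theta} applies.
\end{proof}

\begin{Corollary}\label{cor:typeC}
Let $\fg$ be of type $C_n$ and $p>3$. The $p$-th powers of the Lyndon root vectors $e_\beta(r)$ of \cite[Section 2.2]{CHH1} are central in the modular Yangian, as conjectured in \cite{CHH1}.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:presentation}, the modular Yangian of \cite{CHH1} is $Y(0)$. Let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$ and $\alpha_n=2\varepsilon_n$. The vector $e_\beta(r)$ is a commutator of the kind in Corollary \ref{cor:powers}, with $j=i$ if $\beta=\varepsilon_i\pm\varepsilon_k$ ($i<k$), and with $j=n$ if $\beta=2\varepsilon_i$. In the first case $\beta$ is conjugate to $\alpha_i$ under the signed permutations of $\varepsilon_{i+1},\dots,\varepsilon_n$. In the second it is conjugate to $\alpha_n$ under $S_n$.
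\end{proof}

\subsection{Parabolic generators}
We return to case (GL), with $p$ and $\lambda\in\ZZ^{n-1}$ arbitrary. Let $\mu=(\mu_1,\dots,\mu_m)$ be a composition of $n$. Put $q_a:=\mu_1+\dots+\mu_a$ and $J:=I\setminus\{q_1,\dots,q_{m-1}\}$. We call $\mu$ {\em admissible} if $\lambda_j=0$ for all $j\in J$.

The block Gauss decomposition of shape $\mu$ of the RTT matrix $T(u)=(t_{i,j}(u))$ defines the parabolic generators $D^{(r)}_{a;i,j}$, $E^{(r)}_{a,b;i,j}$, $F^{(r)}_{b,a;j,i}$ ($a<b$, $r>0$) of $Y_n=Y(0)$. We recall three facts from \cite[Sections 4 and 6]{BK05}. They are identities in $Y_R(0)$, so they hold for every $p$.
\begin{itemize}
\item[(i)] $D_{a;i,j}(u)=\psi_{q_{a-1}}(t_{i,j}(u))$. Here $\psi_q:Y_{n-q}\to Y_n$ is the homomorphism that adds $q$ to the subscripts of the Drinfeld generators $d_k,e_k,f_k$.
\item[(ii)] Let $T'(u)$ be the upper left $q_a\times q_a$ corner of $T(u)$, and let $T''(u)$ consist of the first $q_a$ rows of $T(u)$. Then $E_{a,b;i,j}(u)$ is the $(q_{a-1}+i,q_{b-1}+j)$ entry of $T'(u)^{-1}T''(u)$. In particular $E_{a,a+1;\mu_a,1}(u)=e_{q_a}(u)$. Also $F_{b,a;j,i}(u)=\tau(E_{a,b;i,j}(u))$.
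\item[(iii)] $E^{(r)}_{a,a+1;i,j}$ is obtained from $e^{(r)}_{q_a}$ by commutators with elements $D^{(1)}_{a;k,l}$ and $D^{(1)}_{a+1;k,l}$, in a way that does not depend on $r$. For $b>a+1$ we have $E^{(r)}_{a,b;i,j}=[E^{(r)}_{a,b-1;i,k},E^{(1)}_{b-1,b;k,j}]$.
\end{itemize}

Let $Y^\sharp\subseteq Y(0)$ be generated by $Y^-$, $Y^0$ and the $x^+_{j,r}$ with $j\in J$. By (i) and (iii), it contains all the $D$'s and $E$'s. If $\mu$ is admissible, the relations used to reorder products in $Y^\sharp$ do not involve $\lambda$. So $\theta_\lambda$ is multiplicative on $Y^\sharp$, and likewise on $\tau(Y^\sharp)$. We define the {\em parabolic generators of $Y(\lambda)$} to be the images under $\theta_\lambda$ of those of $Y(0)$, and we keep their names. As in \cite{CH24}, put $B_{a;i,j}(u):=\prod_{\nu\in\FF_p}D_{a;i,j}(u-\nu)$ and
\[
I_p:=\{B_{a;i,j}^{(rp)}\},\qquad J_p:=\{(E^{(r)}_{a,b;i,j})^p\},\qquad K_p:=\{(F^{(r)}_{b,a;j,i})^p\},
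\]
where $r>0$ and the other indices take all possible values.

\begin{Theorem}\label{thm:parabolic}
Let $p$ be any prime, $\lambda\in\ZZ^{n-1}$ any shift, and $\mu$ an admissible composition. Then $Z_p$ is the polynomial algebra on $I_p\cup J_p\cup K_p$, and $Z(Y(\lambda))$ is the polynomial algebra on
\[
J_p\cup K_p\cup\{c^{(r)},B^{(rp)}_{a;i,j};~(a,i,j)\neq(1,1,1),\ r>0\}.
\]
\end{Theorem}
\begin{proof}
By Corollary \ref{cor:theta} and the multiplicativity just noted, we may assume $\lambda=0$. We use the loop filtration, for which $\gr Z_p=Z_p(\gl_n[t])$.

The $p$-center of \cite{BT18} is generated by central elements of $Y^\pm$ and by coefficients of the series $\prod_\nu d_a(u-\nu)=B_0(u)\cdots B_{a-1}(u)$. So it is contained in $Z_p$, by Corollary \ref{cor:theta}. It has the same associated graded algebra, and therefore equals $Z_p$. By \cite[Theorem 6.9]{BT18}, it is also generated by the coefficients of the series $\prod_\nu t_{i,j}(u-\nu)$. Hence $Z_p$ is stable under the automorphisms $t_{i,j}(u)\mapsto t_{w(i),w(j)}(u)$ for $w\in S_n$.

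We now argue as in \cite[Section 4.4]{CH24}. By (ii), a permutation preserving $\{1,\dots,q_a\}$ takes $e_{q_a}^{(r)}$ to $E^{(r)}_{a,b;i,j}$. Thus $J_p\subseteq Z_p$, and $K_p\subseteq Z_p$ by applying $\tau$. The map $\psi_q$ sends the generators of the $p$-center of $Y_{n-q}$ to generators of that of $Y_n$, so (i) gives $I_p\subseteq Z_p$.

The symbols of the parabolic generators with superscript $r$ are the elements $e_{k,l}t^{r-1}$, where $e_{k,l}$ runs over the matrix units. The coefficients of $D_{a;i,j}(u)$ commute with each other by (i). Lemma \ref{lem:norm} now shows that the symbols of $I_p\cup J_p\cup K_p$ are exactly the $\pi(e_{k,l}t^{r-1})$. These freely generate $Z_p(\gl_n[t])$. Replacing $\pi(e_{1,1}t^{r-1})$ by the symbol $\sum_ke_{k,k}t^{r-1}$ of $c^{(r)}$ gives free generators of the center of $U(\gl_n[t])$, by Proposition \ref{prop:classical}. Both assertions follow.
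\end{proof}

\begin{Remark}
Suppose that $\lambda$ comes from a shift matrix $\sigma$. By (i) and (iii), the isomorphism $Y(\lambda)\cong Y_n(\sigma)$ of Section \ref{ss:typeA} fixes the $D$'s. It sends $E^{(r)}_{a,b;i,j}$ and $F^{(r)}_{b,a;j,i}$ to the elements ${}^\sigma E^{(r+s^\mu_{a,b})}_{a,b;i,j}$ and ${}^\sigma F^{(r+s^\mu_{b,a})}_{b,a;j,i}$ of \cite{CH24}. So the main theorem of \cite{CH24}, including the independence of the $p$-center from $\mu$, is the case of Theorems \ref{thm:main} and \ref{thm:parabolic} in which $\fg=\gl_n$, $\lambda$ is dominant and $p>2$.
\end{Remark}

\end{document}
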